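\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{Pr}}

\begin{document}
\title{The Limit Curve and the Sharp Threshold for\\ Repetition-Free Common Subsequences of Random Words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A common subsequence of several words is called repetition-free if no letter occurs in it twice. Let $R$ be the greatest length of such a subsequence of two independent uniform words of length $n$ over $k$ letters. Fernandes and Kiwi found the asymptotics of $R$ for $n=o(k^{3/2})$ and for $n\geq(\frac12+\epsilon)k^{3/2}\ln k$, leaving the range in between open. We prove that $R/k$ converges to a constant when $n\sim xk^{3/2}$. We characterize this constant by a variational formula and bound it explicitly from both sides. We also prove that the existence of a common subsequence using every letter has a sharp threshold at $n\sim x_2k^{3/2}$, where $\ln 2\leq x_2\leq 1$. In particular, no logarithmic factor is needed. The results extend to any fixed number of words, and hold with the same constants for rainbow increasing subsequences of randomly colored permutations.
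\end{abstract}

\section{Introduction}

Scatter points in the $d$-dimensional unit cube according to a homogeneous Poisson process of mean $\nu$. Let $L_\nu$ be the length of a longest \emph{chain} among them, that is, of a longest sequence that increases strictly in every coordinate. Bollob\'as and Winkler~\cite{bw} showed that
\begin{equation}\label{eq:bw}
L_\nu/\nu^{1/d}\to c_d\qquad\text{as }\nu\to\infty,
\end{equation}
in probability and in mean, for positive constants $c_d$ that tend to $e$ as $d\to\infty$. The case $d=2$ is Ulam's problem on increasing subsequences of a random permutation, and $c_2=2$~\cite{ls,vk}.

Next, draw $d$ independent uniform words of length $n$ over an alphabet of $k$ letters. When $k$ is large and $n\gg k^{1-1/d}$, their longest common subsequence has length asymptotic to $c_dn/k^{1-1/d}$. This was proved by Kiwi, Loebl and Matou\v{s}ek~\cite{klm} for two words and by Kiwi and Soto~\cite{ks} for every $d$.

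Now forbid the subsequence to use any letter twice, and denote by $R^{(d)}_{n,k}$ the greatest length that can still be attained. Adi et al.~\cite{adi} introduced this \emph{repetition-free} similarity measure for genomes with duplicated genes, following Sankoff's exemplar model~\cite{sankoff}. The extreme case $R^{(d)}_{n,k}=k$ says that all the words can be pruned to one and the same ordering of the alphabet. Fernandes and Kiwi~\cite{fk} studied two random words and proved that, as $k\to\infty$:
\begin{itemize}
\item if $\sqrt k\ll n\ll k^{3/2}$, then $\E R^{(2)}_{n,k}\sim 2n/\sqrt k$;
\item if $n=xk^{3/2}$, then $\liminf \E R^{(2)}_{n,k}/k\geq 1-e^{-2x}$;
\item if $n=(\frac12+\epsilon)k^{3/2}\ln k$, then $\E R^{(2)}_{n,k}\sim k$.
\end{itemize}
Two questions remain. Does $R^{(2)}_{n,k}/k$ have a limit in the middle regime? How long must the words be before every letter can be used? We know of no later progress on either question, nor of any upper bound in the middle regime better than $\min\{1,2x\}$. The obstacle, as noted in~\cite{fk}, is that the concatenation of two repetition-free subsequences need not be repetition-free, so the usual superadditivity fails.

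We answer both questions in a geometric setting that covers words and permutations together. Fix $d\geq2$ and let $Q=[0,1)^d$. A \emph{color} is a finite subset of $Q$. Given a list of colors $\omega=(\xi_1,\ldots,\xi_k)$, a \emph{rainbow chain} is a chain whose points are taken from distinct entries of the list. We write $R(\omega)$ for the greatest length of a rainbow chain. A \emph{region} is a subset of $Q$ that is a finite union of products of intervals, and $|A|$ is the volume of a region $A$. All logarithms are natural.

\begin{definition}\label{def:model}
A random color $\xi$ is a \emph{color model of rate $\lambda>0$} if it has the following properties.
\begin{enumerate}
\item \textbf{Domination:} $\Prob[\xi\cap A=\emptyset]\geq\exp(-\lambda^d|A|)$ for every region $A$.
\item \textbf{Block independence:} for pairwise disjoint intervals $I_1,\ldots,I_m\subseteq[0,1)$, the sets $\xi\cap I_1^d,\ldots,\xi\cap I_m^d$ are independent.
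\item \textbf{Local hitting:} if $I$ is an interval of length $s\leq1/\lambda$ and $A\subseteq I^d$ is a region, then
\[
\Prob[\xi\cap A\neq\emptyset]\geq\lambda^d|A|e^{-d\lambda s}.
\]
\end{enumerate}
\end{definition}

The basic example is the homogeneous Poisson process $\Pi_\mu$ on $Q$ with mean $\mu=\lambda^d$. Its first two properties are immediate. For the third, put $a=\lambda^d|A|\leq(\lambda s)^d\leq\lambda s$ and use $1-e^{-a}\geq ae^{-a}$. Observe also that if $\xi$ has rate $\lambda$ and $0<\sigma<1$, then $\sigma^{-1}(\xi\cap[0,\sigma)^d)$ is a color model of rate $\sigma\lambda$.

For any random color $\xi$, let $R_k(\xi)$ denote the value of $R$ on $k$ independent copies of $\xi$, and set
\[
G(k,\mu)=\E R_k(\Pi_\mu).
\]

\subsection{Main contributions}

Our central result says that all color models share one limit curve and one threshold.

\begin{theorem}[Main Theorem]\label{th:main}
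For $x>0$ define
\begin{equation}\label{eq:r}
r_d(x)=\sup_{\ell\geq1}\left(\frac{G(\ell,x^d\ell^{d-1})}{\ell}-\frac1{\sqrt\ell}\right),
\end{equation}
where $\ell$ ranges over the integers. The function $r_d$ is continuous and nondecreasing, and there is a constant $0<x_d<\infty$ such that $r_d(x)=1$ if and only if $x\geq x_d$.

For each $k$, let $\xi^{(k)}$ be a color model of rate $\lambda_k\sim xk^{1-1/d}$, and let $R_k=R_k(\xi^{(k)})$. Then $\E R_k/k\to r_d(x)$. Moreover:
\begin{itemize}
\item For every $\epsilon>0$ and all sufficiently large $k$,
\begin{equation}\label{eq:tail}
\Prob\big[\,|R_k-r_d(x)k|\geq\epsilon k\,\big]\leq e^{-\epsilon^2k}.
\end{equation}
\item $\Prob[R_k=k]$ tends to $0$ if $x<x_d$, and to $1$ if $x>x_d$.
\end{itemize}
\end{theorem}

Our second result locates the curve and the threshold. For $q,u>0$ write
\[
\varphi(q)=1-q+q\ln q,\qquad S(u)=(1+u)\ln(1+u)-u\ln u.
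\]

\begin{theorem}\label{th:bounds}
For all $x,q,u,y>0$, with $\theta=1-e^{-y}$,
\begin{align}
r_d(x)&\geq 1-\Big(\max\Big\{0,\,1-\frac{d-1}{d}\,c_dx\Big\}\Big)^{d/(d-1)},\label{eq:lower}\\
r_d(x)&\leq \varphi(q)+c_dxq^{1/d},\label{eq:upper1}\\
r_d(x)&\leq 1-\big(S(u)+u\ln\theta-dxu^{1/d}\big)/y,\label{eq:upper2}\\
r_2(x)&\leq 1-\big(S(u)+u\ln\theta-2x\sqrt{u\theta}\,\big)/y.\label{eq:upper3}
\end{align}
Consequently,
\begin{equation}\label{eq:threshold}
\sup_{u>0}\frac{S(u)}{du^{1/d}}\ \leq\ x_d\ \leq\ \frac{d}{(d-1)c_d}.
\end{equation}
In particular, $\ln2\leq x_2\leq1$, and $x_d\to1/e$ as $d\to\infty$.
\end{theorem}

The first application answers the two questions raised above.

\begin{theorem}\label{th:words}
Let $k\to\infty$ and $n\sim xk^{2-1/d}$, where $x>0$. Then $R^{(d)}_{n,k}/k\to r_d(x)$ in probability and in mean. For every $\epsilon>0$ and all sufficiently large $k$,
\[
\Prob\big[\,|R^{(d)}_{n,k}-r_d(x)k|\geq\epsilon k\,\big]\leq3e^{-\epsilon^2k}.
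\]
The probability that the $d$ words have a common subsequence using every letter tends to $0$ if $x<x_d$, and to $1$ if $x>x_d$.
\end{theorem}

For two words, \eqref{eq:lower} reads $r_2(x)\geq2x-x^2$ when $x\leq1$, and $r_2(x)=1$ when $x\geq1$. This exceeds $1-e^{-2x}$ for every $x>0$. In the other direction, \eqref{eq:upper1} with $q$ slightly below $1$ gives $r_2(x)<2x$ for every $x>0$. For example, at $x=1/2$ the earlier bounds were $0.632\ldots$ and $1$, whereas \eqref{eq:lower} and \eqref{eq:upper3}, with $u=1$ and $y=3/2$, give
\[
0.75\leq r_2(1/2)\leq0.832.
\]

The second application is a rainbow version of Ulam's problem. Choose $d-1$ independent uniform permutations of $\{1,\ldots,N\}$, and give each index an independent uniform label from $\{1,\ldots,k\}$. Let $P^{(d)}_{N,k}$ be the greatest size of a set of indices that have distinct labels and along which all the permutations increase.

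\begin{theorem}\label{th:perm}
If $k\to\infty$ and $N\sim(xk)^d$, where $x>0$, then $P^{(d)}_{N,k}/k\to r_d(x)$ in probability and in mean. The probability that $P^{(d)}_{N,k}=k$ tends to $0$ if $x<x_d$, and to $1$ if $x>x_d$.
\end{theorem}

We do not obtain a closed form for $x_d$, or for $r_d(x)$ below the threshold.

The partition into independent diagonal blocks is a technique of~\cite{klm,ks}, and the use of block independence as an axiom follows~\cite{ks}. The occupancy estimate in Section~\ref{sec:greedy} is the idea behind the bound $1-e^{-2x}$ of~\cite{fk}. Our substitute for superadditivity is a form of the interpolation method of Guerra and Toninelli~\cite{gt}, which Bayati, Gamarnik and Tetali~\cite{bgt} developed for sparse random graphs. The explicit upper bounds are analogues of the replica symmetric and one-step replica symmetry breaking bounds of Franz and Leone~\cite{fl} and Panchenko and Talagrand~\cite{pt}. We prove all the interpolation inequalities that we need.

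\subsection{Preliminaries}

The proofs rest on the fact that a new color contributes either $0$ or $1$, according to whether it meets a region determined by the other colors.

\begin{lemma}\label{lem:insert}
For every list of colors $\omega$ there is a region $A(\omega)$ such that, for every color $\xi$,
\[
R(\omega,\xi)=R(\omega)+\mathbf 1\{\xi\cap A(\omega)\neq\emptyset\}.
\]
\end{lemma}
\begin{proof}
Let $A(\omega)$ consist of the points that can be inserted in some longest rainbow chain of $\omega$ so as to form a longer chain. There are finitely many such chains, and each contributes finitely many boxes, so $A(\omega)$ is a region.

If $\xi$ meets $A(\omega)$, then $R$ increases. Conversely, a rainbow chain of $(\omega,\xi)$ that is longer than $R(\omega)$ takes exactly one point from the new color. Deleting that point leaves a longest rainbow chain of $\omega$. Hence the point lies in $A(\omega)$ and the increase is exactly $1$.
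\end{proof}

\begin{lemma}[Replacement]\label{lem:replace}
Let $\xi,\xi'$ be random colors and let $\delta\geq0$. If
\[
\Prob[\xi\cap A=\emptyset]\leq\Prob[\xi'\cap A=\emptyset]+\delta
\]
for every region $A$, then $\E R_k(\xi)\geq\E R_k(\xi')-\delta k$.
\end{lemma}
\begin{proof}
Start with $k$ independent copies of $\xi'$ and replace them, one at a time, by independent copies of $\xi$. At each step, condition on the list $\omega$ of the other $k-1$ colors. By Lemma~\ref{lem:insert} and the hypothesis applied to $A(\omega)$, the conditional expectation of $R$ drops by at most $\delta$.
\end{proof}

We record three consequences. First, Lemma~\ref{lem:insert} gives
\begin{equation}\label{eq:lipk}
0\leq G(k+1,\mu)-G(k,\mu)\leq1.
\end{equation}
Second, the derivative of $e^{-\mu|A|}$ with respect to $\ln\mu$ lies in $[-1,0]$. So for $0<\mu\leq\mu'$, Lemma~\ref{lem:replace} gives
\begin{equation}\label{eq:lipmu}
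0\leq G(k,\mu')-G(k,\mu)\leq k\ln(\mu'/\mu).
\end{equation}
It follows from~\eqref{eq:r} that $0\leq r_d(x')-r_d(x)\leq d\ln(x'/x)$ for $x\leq x'$. Thus $r_d$ is continuous and nondecreasing.

Third, changing one color changes $R$ by at most $1$. The bounded differences inequality~\cite{mcd} therefore yields, for every random color $\xi$ and every $t\geq0$,
\begin{equation}\label{eq:conc}
\Prob\big[\,|R_k(\xi)-\E R_k(\xi)|\geq t\,\big]\leq2e^{-2t^2/k}.
\end{equation}

\subsection{Organization}

Section~\ref{sec:lower} proves the lower bound on the mean, the estimate~\eqref{eq:lower}, and a lemma that completes a chain missing only a few colors. Section~\ref{sec:upper} proves the upper bounds and concludes the proofs of Theorems~\ref{th:main} and~\ref{th:bounds}. Words and permutations are treated in Section~\ref{sec:appl}.

\section{Lower bounds}\label{sec:lower}

\subsection{Block partition}

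Chains found in different diagonal blocks can be concatenated, but they may share colors. We remove this conflict by confining each color to one block and raising its intensity there. By convexity, doing so does not increase the expected optimum.

\begin{proposition}\label{prop:lower}
Under the hypotheses of the Main Theorem, $\liminf_k\E R_k/k\geq r_d(x)$.
\end{proposition}
\begin{proof}
Fix $\ell\geq1$, and write $\xi=\xi^{(k)}$, $\lambda=\lambda_k$ and $m=\lfloor k/\ell\rfloor$. Since $\lambda/m\to0$, we may assume that $1/m\leq1/\lambda$. Define the blocks $Q_i=[(i-1)/m,i/m)^d$ for $1\leq i\leq m$, and put
\[
\mu_k=\lambda^dm^{1-d}e^{-d\lambda/m}.
\]
Note that $\mu_k\to x^d\ell^{d-1}$.

Let $\xi'$ be obtained by choosing one of the $m$ blocks uniformly and placing in it a homogeneous Poisson process of mean $\mu_k$. Given a region $A$, let $a_i=m^d|A\cap Q_i|$ be the fraction of $Q_i$ that it covers. By local hitting, $\xi$ meets $A\cap Q_i$ with probability at least $\mu_ka_i/m$. Block independence and Jensen's inequality now give
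\[
\Prob[\xi\cap A=\emptyset]
\ \leq\ \exp\Big(-\frac1m\sum_{i=1}^m\mu_ka_i\Big)
\ \leq\ \frac1m\sum_{i=1}^me^{-\mu_ka_i}
\ =\ \Prob[\xi'\cap A=\emptyset].
\]
Hence $\E R_k(\xi)\geq\E R_k(\xi')$ by Lemma~\ref{lem:replace}.

Among $k$ copies of $\xi'$, no color appears in two blocks, so $R$ is the sum of its values in the blocks. The number $B$ of colors assigned to a given block is binomial with mean $k/m\geq\ell$. Thus $\E\max\{0,\ell-B\}\leq\E|B-\E B|\leq\sqrt{k/m}$. By~\eqref{eq:lipk},
\[
\E R_k(\xi')=m\,\E G(B,\mu_k)\geq m\big(G(\ell,\mu_k)-\sqrt{k/m}\,\big).
\]
Divide by $k$, let $k\to\infty$ and use~\eqref{eq:lipmu} to obtain
\[
\liminf_k\frac{\E R_k}{k}\geq\frac{G(\ell,x^d\ell^{d-1})}{\ell}-\frac1{\sqrt\ell}.
\]
It remains to take the supremum over $\ell$.
\end{proof}

The definition~\eqref{eq:r} gives $G(k,x^dk^{d-1})/k\leq r_d(x)+k^{-1/2}$. Together with Proposition~\ref{prop:lower} for Poisson colors, this shows that
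\begin{equation}\label{eq:poisson}
\lim_{k\to\infty}G(k,x^dk^{d-1})/k=r_d(x).
\end{equation}

\subsection{An explicit lower bound}\label{sec:greedy}

We now prove~\eqref{eq:lower}. Let $w(x)=1-r_d(x)$ for $x>0$, and let $w(0)=1$.

\begin{lemma}\label{lem:step}
If $x\geq0$, $h>0$ and $w(x)>0$, then
\[
w(x+h)\leq w(x)\exp\big(-c_dh\,w(x)^{1/d-1}\big).
\]
\end{lemma}
\begin{proof}
Take $k$ independent Poisson colors of mean $(x+h)^dk^{d-1}$, and let $\sigma=x/(x+h)$. Choose a longest rainbow chain in $[0,\sigma)^d$, looking only at that cube, and let $U$ be the number of colors it misses. By~\eqref{eq:poisson} and~\eqref{eq:conc}, $U/k\to w(x)$ in probability. (If $x=0$, then $U=k$.)

Condition on the first cube. The points of the missing colors in $[\sigma,1)^d$ form a Poisson process of mean $Uh^dk^{d-1}$. Given their positions, their colors are independent and uniform among the $U$ missing ones. Choose a longest chain of this process using the positions alone, and let $M$ be its length. By~\eqref{eq:bw}, $M/k\to c_dh\,w(x)^{1/d}$ in probability.

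Keep one point of each color that occurs in this second chain, and append these points to the first chain. The result is a rainbow chain. Given $U$ and $M$, the expected number of colors it misses is $U(1-1/U)^M$, read as $0$ if $U=0$. Dividing by $k$, we conclude by bounded convergence and~\eqref{eq:poisson}.
\end{proof}

Put $v=w^{1-1/d}$ and $\beta=(d-1)c_d/d$. Fix $x>0$. If $v(x)=0$, then~\eqref{eq:lower} holds, so assume that $v(x)>0$. By monotonicity, $v\geq v(x)$ on $[0,x]$. For $0\leq s\leq x$, Lemma~\ref{lem:step} and the inequality $e^{-z}\leq1-z+z^2$ for $z\geq0$ give
\[
v(s+h)\leq v(s)e^{-\beta h/v(s)}\leq v(s)-\beta h+\frac{\beta^2h^2}{v(x)}.
\]
Take $h=x/J$, sum over $s=0,h,\ldots,(J-1)h$, and let $J\to\infty$. We get $v(x)\leq1-\beta x$, which is~\eqref{eq:lower}.

\subsection{Collecting the last colors}

The next lemma explains why the threshold carries no logarithmic factor. When $j$ colors are missing, one of them can be found by advancing a distance of order $j^{-1/d}/\lambda$ along the diagonal. These distances add up to a multiple of $\sum_j j^{-1/d}$, in place of the harmonic sum of the coupon collector.

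\begin{lemma}\label{lem:finish}
Consider $m$ independent copies of a color model of rate $\lambda$, and let $0<\sigma<1$. The probability that $[\sigma,1)^d$ contains no rainbow chain of length $m$ is at most
\[
\frac{4e^dm^{1-1/d}}{(1-\sigma)\lambda}.
\]
\end{lemma}
\begin{proof}
Let $s_j=j^{-1/d}/\lambda$. Start with the empty chain and a pointer $p=\sigma$. As long as the number $j$ of missing colors is positive, make the following \emph{trial of size $s_j$}. If $p+s_j>1$, abort. Otherwise inspect the cube $[p,p+s_j)^d$, append one point of a missing color if the cube contains any, and increase $p$ by $s_j$. Unless the procedure aborts, it produces the required chain.

The pointer has finitely many possible values. The event that a trial begins at a given value $p$ after a given history is determined by the points in $[\sigma,p)^d$. By block independence, this event is independent of the points in the cube about to be inspected. By local hitting, each missing color meets that cube with probability at least $(\lambda s_j)^de^{-d\lambda s_j}\geq e^{-d}/j$. So, conditionally on the past, a trial that does not abort finds a new color with probability at least
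\[
1-(1-e^{-d}/j)^j\geq1-\exp(-e^{-d})\geq e^{-d}/2.
\]
The expected number of trials of size $s_j$, counting an aborted one, is therefore at most $2e^d$. The total size $T$ of all trials satisfies
\[
\E T\leq\frac{2e^d}{\lambda}\sum_{j=1}^mj^{-1/d}\leq\frac{4e^dm^{1-1/d}}{\lambda}.
\]
The procedure aborts only if $T>1-\sigma$, and Markov's inequality finishes the proof.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\subsection{Upper bound for the mean, and tail bounds}\label{sec:mean}

Let $\xi^{(k)}$ be as in the Main Theorem. Domination and Lemma~\ref{lem:replace} give
\[
\E R_k\leq G(k,\lambda_k^d).
\]
Since $\lambda_k^d\sim x^dk^{d-1}$, the right-hand side equals $(r_d(x)+o(1))k$ by~\eqref{eq:lipmu} and~\eqref{eq:poisson}. Together with Proposition~\ref{prop:lower}, this proves that $\E R_k/k\to r_d(x)$.

For large $k$ we thus have $|\E R_k-r_d(x)k|\leq\epsilon k/4$. By~\eqref{eq:conc}, the probability in~\eqref{eq:tail} is then at most $2e^{-9\epsilon^2k/8}$, which is eventually below $e^{-\epsilon^2k}$.

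\subsection{Comparison with unrestricted chains}

To bound $r_d$, we gradually exchange Poisson colors for colors that consist of a single point. Once only single points remain, every chain is rainbow.

\begin{lemma}\label{lem:interp}
Let $\kappa,\mu,q,y>0$ and $\nu=q\kappa\mu$. Let $R^*=R_K(\Pi_\mu)$, where $K$ is an independent Poisson variable of mean $\kappa$. Then
\begin{align}
\E R^*&\leq\E L_\nu+\kappa\varphi(q),\label{eq:interp1}\\
\ln\E e^{yR^*}&\leq\ln\E e^{yL_\nu}+\kappa(e^y-1)\varphi(q).\label{eq:interp2}
\end{align}
\end{lemma}
\begin{proof}
For $0\leq t\leq1$, form a list $\omega_t$ from independent colors of two kinds:
\begin{itemize}
\item a Poisson number, of mean $t\kappa$, of copies of $\Pi_\mu$;
\item an independent Poisson number, of mean $(1-t)\nu$, of singletons uniformly distributed in $Q$.
\end{itemize}
Write $V_t=R(\omega_t)$ and $a_t=\mu|A(\omega_t)|$. Then $V_0$ is distributed as $L_\nu$, and $V_1$ as $R^*$.

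If $Z_s$ is Poisson of mean $s$ and $g$ grows at most exponentially, termwise differentiation gives
\[
\frac{d}{ds}\E g(Z_s)=\E[g(Z_s+1)-g(Z_s)].
\]
By Lemma~\ref{lem:insert}, conditionally on $\omega_t$, one more copy of $\Pi_\mu$ raises $V_t$ by $1$ with probability $1-e^{-a_t}$, while one more singleton does so with probability $a_t/\mu$. Since $V_t$ is at most the number of colors, the differentiation rule applies both to $f(j)=j$ and to $f(j)=e^{yj}$, and yields
\[
\frac{d}{dt}\E f(V_t)=\kappa\,\E\Big[\big(f(V_t+1)-f(V_t)\big)\big(1-e^{-a_t}-qa_t\big)\Big].
\]
The maximum of $1-e^{-a}-qa$ over all real $a$ is attained at $a=-\ln q$ and equals $\varphi(q)$. Hence
\[
\frac{d}{dt}\E V_t\leq\kappa\varphi(q)
\qquad\text{and}\qquad
\frac{d}{dt}\ln\E e^{yV_t}\leq\kappa(e^y-1)\varphi(q).
\]
Integrating over $[0,1]$ proves both claims.
\end{proof}

To apply~\eqref{eq:interp2} we need exponential moments of $L_\nu$.

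\begin{lemma}\label{lem:mgf}
For all $y,\nu>0$,
\begin{equation}\label{eq:mgf}
\ln\E e^{yL_\nu}\leq d\big((e^y-1)\nu\big)^{1/d}.
\end{equation}
If $d=2$, then also
\begin{equation}\label{eq:mgf2}
\limsup_{\nu\to\infty}\nu^{-1/2}\ln\E e^{yL_\nu}\leq4\sinh(y/2).
\end{equation}
\end{lemma}
\begin{proof}
The expected number of chains with $j$ points is $\nu^j/(j!)^d$. Every subset of a longest chain is a chain, so $\E\binom{L_\nu}{j}\leq\nu^j/(j!)^d$. With $b=((e^y-1)\nu)^{1/d}$,
\[
\E e^{yL_\nu}=\sum_{j\geq0}(e^y-1)^j\,\E\binom{L_\nu}{j}
\leq\sum_{j\geq0}\Big(\frac{b^j}{j!}\Big)^d\leq e^{db}.
\]

For $d=2$, Sepp\"al\"ainen~\cite{sep} proved that for every $z\geq2$,
\[
\lim_{\nu\to\infty}\nu^{-1/2}\ln\Prob[L_\nu\geq z\sqrt\nu\,]=-I(z),
\qquad I(z)=2z\operatorname{arccosh}(z/2)-2\sqrt{z^2-4}.
\]
Concatenating $m$ diagonal blocks shows that $\Prob[L_\nu\geq z\sqrt\nu\,]^m\leq\Prob[L_{m^2\nu}\geq zm\sqrt\nu\,]$. Letting $m\to\infty$, we get $\Prob[L_\nu\geq z\sqrt\nu\,]\leq e^{-I(z)\sqrt\nu}$ for every $\nu$. This remains true for $0\leq z<2$ if we set $I(z)=0$ there.

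For $y'>y$, the function $y'z-I(z)$ attains its maximum $4\sinh(y'/2)$ at $z=2\cosh(y'/2)$. Therefore
\[
\E e^{yL_\nu}\leq\sum_{j\geq0}e^{(y-y')j}\,e^{y'j}\,\Prob[L_\nu\geq j]
\leq\frac{\exp\big(4\sqrt\nu\sinh(y'/2)\big)}{1-e^{y-y'}}.
\]
Take logarithms, divide by $\sqrt\nu$, and let first $\nu\to\infty$ and then $y'\downarrow y$.
\end{proof}

\subsection{Explicit upper bounds}

Throughout this subsection, $\mu=x^dk^{d-1}$.

To prove~\eqref{eq:upper1}, take $\kappa=k$ in~\eqref{eq:interp1}, so that $\nu=q(xk)^d$. By~\eqref{eq:lipk},
\[
G(k,\mu)\leq\E R^*+\E|K-k|\leq\E L_\nu+k\varphi(q)+\sqrt k.
\]
Now divide by $k$ and use~\eqref{eq:bw} and~\eqref{eq:poisson}.

For the remaining two bounds, fix $u,y>0$ and choose
\[
\kappa=k(1+u)e^{-y},\qquad q=\frac{u}{(1+u)\theta}.
\]
Then
\begin{equation}\label{eq:choice}
\kappa(e^y-1)q=ku\qquad\text{and}\qquad(e^y-1)\nu=u(xk)^d.
\end{equation}
Restricting to the event $K=k$ and applying Jensen's inequality, we obtain
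\[
\E e^{yR^*}\geq\frac{e^{-\kappa}\kappa^k}{k!}\,e^{yG(k,\mu)}.
\]
Combined with~\eqref{eq:interp2}, this gives
\[
yG(k,\mu)\leq\ln\E e^{yL_\nu}+\kappa+\kappa(e^y-1)\varphi(q)+\ln(k!/\kappa^k).
\]
By~\eqref{eq:choice} and Stirling's formula,
\begin{align*}
\kappa+\kappa(e^y-1)\varphi(q)&=\kappa e^y+ku(\ln q-1)=k+ku\ln q,\\
\ln(k!/\kappa^k)&=k\big(y-1-\ln(1+u)\big)+o(k).
\end{align*}
Since $u\ln q-\ln(1+u)=-S(u)-u\ln\theta$, we conclude that
\begin{equation}\label{eq:master}
y\,r_d(x)\leq y-S(u)-u\ln\theta+\limsup_{k\to\infty}\frac1k\ln\E e^{yL_\nu}.
\end{equation}
By~\eqref{eq:mgf} and~\eqref{eq:choice}, the last term is at most $dxu^{1/d}$, which proves~\eqref{eq:upper2}. When $d=2$, \eqref{eq:mgf2} bounds it by
\[
4\sinh(y/2)\,x\sqrt{\frac{u}{e^y-1}}=2x\sqrt{u\theta},
\]
which proves~\eqref{eq:upper3}.

\subsection{The threshold}

Define $x_d=\inf\{x>0:r_d(x)=1\}$. The upper bound in~\eqref{eq:threshold} follows from~\eqref{eq:lower}. For the lower bound, suppose that $dxu^{1/d}<S(u)$. Since $\ln\theta\to0$ as $y\to\infty$, inequality~\eqref{eq:upper2} with a large fixed $y$ gives $r_d(x)<1$. This proves~\eqref{eq:threshold}, and hence $0<x_d<\infty$. By continuity and monotonicity, $r_d(x)=1$ exactly when $x\geq x_d$.

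For $d=2$, the choice $u=1$ and the value $c_2=2$ give $\ln2\leq x_2\leq1$. For general $d$, note that
\[
S(u)=\ln u+(1+u)\ln(1+1/u)\geq1+\ln u.
\]
The choice $u=e^{d-1}$ then gives $x_d\geq e^{-1+1/d}$. Since $c_d\to e$, it follows that $x_d\to1/e$. Theorem~\ref{th:bounds} is proved.

It remains to show that $x_d$ is the threshold for using \emph{all} the colors. If $x<x_d$, then $r_d(x)<1$, and $\Prob[R_k=k]\to0$ by~\eqref{eq:tail}.

If $x>x_d$, set $\sigma=x_d/x$. After rescaling, the restriction of $\xi^{(k)}$ to $[0,\sigma)^d$ is a color model of rate $\sigma\lambda_k\sim x_dk^{1-1/d}$. Choose a longest rainbow chain in this cube, looking only at the cube, and let $U$ be the number of colors it misses. By Section~\ref{sec:mean} and the equality $r_d(x_d)=1$, we have $\E U=o(k)$.

By block independence, the points in $[\sigma,1)^d$ are independent of the set of missing colors. A chain in that cube which uses each missing color once extends the first chain to a rainbow chain of length $k$. Lemma~\ref{lem:finish} and Jensen's inequality therefore give
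\[
\Prob[R_k<k]\leq\frac{4e^d(\E U)^{1-1/d}}{(1-\sigma)\lambda_k}\longrightarrow0.
\]
This completes the proof of the Main Theorem.

\section{Applications}\label{sec:appl}

\subsection{Random words}

Let $B_1,\ldots,B_d$ be independent Poisson processes of intensity $\lambda$ on $[0,1)$, and let
\[
W_\lambda=B_1\times\cdots\times B_d.
\]
Here $B_j$ represents the positions of one letter in the $j$-th word, so $W_\lambda$ lists the ways of matching that letter across all the words.

\begin{lemma}\label{lem:word}
$W_\lambda$ is a color model of rate $\lambda$.
\end{lemma}
\begin{proof}
The set $W_\lambda\cap I^d$ depends only on the sets $B_j\cap I$, which gives block independence.

Let $I$ have length $s$. With probability $(\lambda se^{-\lambda s})^d$, every $B_j$ has exactly one point in $I$. On this event, $W_\lambda\cap I^d$ is a single uniformly distributed point, which lies in a region $A\subseteq I^d$ with probability $|A|/s^d$. This gives local hitting.

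For domination, divide $[0,1)$ into $M>\lambda$ equal intervals, and $Q$ into the corresponding $M^d$ cells. The event that $W_\lambda$ misses a given cell has probability at least $1-(\lambda/M)^d$. It is a decreasing function of the $dM$ independent indicators that record which intervals each $B_j$ meets. By Harris's inequality~\cite{harris}, decreasing events in a product space occur simultaneously with probability at least the product of their probabilities. A fixed region $A$ meets $(|A|+o(1))M^d$ cells as $M\to\infty$. Hence
\[
\Prob[W_\lambda\cap A=\emptyset]\geq\big(1-(\lambda/M)^d\big)^{(|A|+o(1))M^d}\longrightarrow e^{-\lambda^d|A|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:words}]
Take $k$ independent copies of $W_\lambda$, one for each letter. In each coordinate, superpose the $k$ underlying Poisson processes and read their letters from left to right. This produces $d$ independent uniform words whose lengths are Poisson with mean $k\lambda$. A point of the $c$-th color is a choice of one occurrence of the letter $c$ in each word. So rainbow chains correspond to repetition-free common subsequences, and $R_k(W_\lambda)$ is the greatest length of such a subsequence.

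Now realize the given words as the length $n$ prefixes of $d$ infinite independent uniform words. Let $\delta=k^{-1/8}$. Let $R^+$ and $R^-$ be the greatest lengths of a repetition-free common subsequence of prefixes whose lengths are independent Poisson variables of mean $(1+\delta)n$ and $(1-\delta)n$, respectively. Then $R^\pm$ is distributed as $R_k(W_{\lambda^\pm})$, where
\[
\lambda^\pm=(1\pm\delta)n/k\sim xk^{1-1/d}.
\]
By Lemma~\ref{lem:word}, the Main Theorem applies to both $R^+$ and $R^-$.

Extending the words cannot decrease the optimum. The Chernoff bounds for Poisson variables thus show that
\[
R^-\leq R^{(d)}_{n,k}\leq R^+
\]
outside an event of probability at most $2d\exp(-\delta^2n/4)=\exp(-\Omega(k^{5/4}))$. The tail bound and the threshold statement follow. Convergence in mean follows from convergence in probability, since $0\leq R^{(d)}_{n,k}\leq k$.
\end{proof}

\subsection{Randomly colored permutations}

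\begin{proof}[Proof of Theorem~\ref{th:perm}]
Take an infinite sequence of independent uniform points of $Q$, each with an independent uniform label from $\{1,\ldots,k\}$. When the first $N$ points are sorted by their first coordinate, the other coordinates induce $d-1$ independent uniform permutations. So the greatest length of a chain with distinct labels among these points is distributed as $P^{(d)}_{N,k}$.

Let $\delta=k^{-1/8}$, and replace $N$ by an independent Poisson variable of mean $(1\pm\delta)N$. The $k$ label classes become independent Poisson colors of rate
\[
\big((1\pm\delta)N/k\big)^{1/d}\sim xk^{1-1/d}.
\]
With probability tending to $1$, the two resulting optima bound $P^{(d)}_{N,k}$ from below and from above. The Main Theorem applies to both, and all the claims follow as in the preceding proof.
\end{proof}

\end{document}
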